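\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newcommand{\w}{\omega}

\begin{document}

\title{Efficiency, fairness and incentives on the full preference domain: one twin is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{KS} and \citet{YZ} extend the probabilistic serial mechanism to weak preferences, at the cost of weak strategy-proofness. We construct a mechanism on the full preference domain that is anonymous, neutral, sd-efficient and weakly envy-free, and that cannot be strongly manipulated by any agent who shares her preferences with at least one other agent. It is therefore exactly weakly strategy-proof at every replica economy. With arbitrary quotas the result is tight: the condition on the agent cannot be dropped, and with no envy in place of weak no envy, no number of identical agents suffices. With integer quotas and unit demands, the question remains open for agents whose preferences are unique. The same method gives a strategy-proof, individually rational and efficient mechanism with bounded envy for arbitrary fractional endowments under dichotomous preferences.
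\end{abstract}

\section{Introduction}\label{sec:intro}

Under strict preferences, the probabilistic serial (PS) mechanism of \citet{BM01} is efficient, envy-free and weakly strategy-proof: no agent can obtain, by lying, a lottery that stochastically dominates her truthful one. \citet{KS} and \citet{YZ} carry the first two properties over to the full preference domain, where agents may be indifferent between objects. The third property is lost. Whether any anonymous and efficient mechanism has it has been open since the work of Katta and Sethuraman \citep[see][]{ALR}. This paper shows that it can be restored for every agent who has a \emph{twin}, that is, another agent with the same preferences.

An example of Katta and Sethuraman shows the difficulty. Agent 1 is indifferent between $a$ and $b$ and ranks $c$ last. Agent 2 ranks the objects $a,b,c$, and agent 3 ranks them $a,c,b$. Efficiency and no envy give agent 1 probability $3/4$ of a good object. If she reports $a,b,c$, she pushes agent 3 off $a$ sooner and obtains $5/6$. We show that this manipulation survives in arbitrarily large markets.

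Our mechanism works in steps. At each step, the unserved agents claim their best open objects. Objects that have run out are rationed and closed. An agent whose claim can be met is promised her demand, but the choice among her equally good objects is postponed.

The essential choice is how to ration. The usual rule equalizes the agents' totals, and it fails once demands are fractional. Suppose that an agent needs $0.9$ and is indifferent between $b$ and $c$. Each of these has one unit of supply and one other claimant, who needs $0.6$. Equalizing totals gives her $0.8$. If she claims only $b$, she gets $0.5$ and later collects the $0.4$ left of $c$, which meets her whole demand. We instead ration object by object, subject to the agents' demands, and discount larger claims slightly. The discount makes it costly to add unwanted objects to a claim. Dropping a wanted object is costly because a twin takes part of it.

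Our main result, Theorem~\ref{thm:main}, states that this mechanism is anonymous, neutral, sd-efficient and weakly envy-free, and that an agent with a twin never gains from a lie in the lexicographic order, hence never in the sense of stochastic dominance. All properties are exact, and neither the other agents' preferences nor the lie is restricted. Two copies of any economy therefore suffice to remove all strong manipulations. Proposition~\ref{prop:tight} shows that neither the twin condition nor the fairness property can be improved in the obvious way. Theorem~\ref{thm:fee} applies the method to the exchange of fractional endowments. Under dichotomous preferences it gives a mechanism that is strategy-proof for all agents, individually rational and efficient, and that satisfies the bounded envy axiom used by \citet{YZ}.

We do not settle the open question in its original form, with integer quotas and unit demands. In that model, for an agent without a twin, we prove only that she cannot raise the probability of her best indifference class.

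In the literature, the results on this question are negative. \citet{KS} show that efficiency, no envy and weak strategy-proofness are incompatible. \citet{ALR} show that no ex post efficient extension of PS is weakly strategy-proof. \citet{SS} show that, with ties, the lexicographic versions of efficiency, no envy and strategy-proofness studied by \citet{SV} are incompatible. \citet{AK} and \citet{BBEG} rule out anonymous, neutral, efficient and weakly strategy-proof rules for multi-unit demand and for voting, respectively. For strict preferences, \citet{KM} prove that truth-telling in PS is exactly optimal for a given utility function once objects have enough copies. Proposition~\ref{prop:tight} shows that, with ties, no efficient and envy-free mechanism has this property.

Several of our ingredients are borrowed. Proceeding in rounds of best remaining objects follows probabilistic versions of the Boston mechanism \citep{CHJ,GSX}. The closed objects at a step come from the decomposition used by \citet{BM04}. Postponing an indifferent agent's choice plays the role of the flows of \citet{KS} and the labeling of \citet{YZ}. \citet{KSSY} obtain strategy-proofness for $\ell_1$ preferences by choosing the least-squares point among welfare-maximizing allocations, and our rationing rule is of this kind. For balanced exchange of indivisible objects, \citet{MW} obtain individual rationality, efficiency and strategy-proofness on a trichotomous domain by means of a priority order. What Theorem~\ref{thm:fee} adds is fairness under fractional endowments.

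Section~\ref{sec:model} sets out the model, and Section~\ref{sec:mech} defines the mechanism. Section~\ref{sec:prop} states its properties and their limits. Section~\ref{sec:fee} treats fractional endowments, and Section~\ref{sec:conc} concludes. Proofs are in the appendix.

\section{The model}\label{sec:model}

We use the model of \citet{YZ}. A \textbf{fractional endowment exchange} (FEE) economy has finite sets $I$ of agents and $O$ of objects. Agent $i$ has a complete and transitive preference relation $\succsim_i$ on $O$ and owns $\w_{i,o}\ge0$ of object $o$. Her demand is $s_i=\sum_o\w_{i,o}\in(0,1]$. The quota of $o$ is $q_o=\sum_i\w_{i,o}>0$, and it need not be an integer. For a vector $v$ indexed by objects and a set $U$ of objects, write $v(U)=\sum_{o\in U}v_o$.

\paragraph{Allocation} An \textbf{allocation} is a nonnegative matrix $p$ with row sums $s_i$ and column sums $q_o$. Row $p_i$ is the assignment of $i$. Let $U_i(o)=\{o':o'\succsim_i o\}$. We write $p_i\succsim_i^{sd}p_i'$ if $p_i(U_i(o))\ge p'_i(U_i(o))$ for all $o$, and $p_i\succ_i^{sd}p_i'$ if in addition some inequality is strict. We write $p_i\succsim_i^{lex}p_i'$ if the two assignments give the same total of every indifference class of $i$, or if $p_i$ gives more of the best class on which they differ. Thus $p_i\succsim_i^{lex}p_i'$ excludes $p'_i\succ_i^{sd}p_i$.

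An allocation $p$ is \textbf{sd-efficient} if no allocation $p'$ has $p_i'\succsim_i^{sd}p_i$ for all $i$, strictly for some $i$. It is \textbf{individually rational} (IR) if $p_i\succsim_i^{sd}\w_i$ for all $i$. It satisfies
\begin{itemize}
\item \textbf{no envy} (NE) if $p_i\succsim_i^{sd}p_j$ for all $i,j$;
\item \textbf{lexicographic no envy} (LNE) if $p_i\succsim_i^{lex}p_j$ for all $i,j$;
\item \textbf{bounded envy} (BE) if, for all $i,j$ and $o$,
\[p_j(U_i(o))-p_i(U_i(o))\le\sum_{o'\in O}\max\{\w_{j,o'}-\w_{i,o'},0\}.\]
\end{itemize}
LNE implies \textbf{weak no envy}, which requires that $p_j\succ_i^{sd}p_i$ never hold.

\paragraph{House allocation} In the \textbf{house allocation model}, $\w_{i,o}=q_o/|I|$ for all $i$ and $o$, so all agents have the same demand. We call the model \textbf{classical} if this demand is one and all quotas are integers.

\paragraph{Mechanism} A \textbf{mechanism} $\psi$ maps preference profiles to allocations. In the house allocation model it is \textbf{anonymous} if renaming the agents renames the outcome accordingly. It is \textbf{neutral} if the same holds for the objects, together with their quotas. Agent $i$ can \textbf{strongly manipulate} $\psi$ at $\succsim_I$ if $\psi_i(\succsim_i',\succsim_{-i})\succ_i^{sd}\psi_i(\succsim_I)$ for some $\succsim_i'$. A mechanism is \textbf{weakly strategy-proof} if this never happens. It is \textbf{strategy-proof} if $\psi_i(\succsim_I)\succsim_i^{sd}\psi_i(\succsim_i',\succsim_{-i})$ always holds.

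\begin{definition}
Agent $i$ has a \textbf{twin} at $\succsim_I$ if $\succsim_j=\succsim_i$ for some $j\ne i$. A house allocation mechanism is \textbf{twin-proof} if $\psi_i(\succsim_I)\succsim_i^{lex}\psi_i(\succsim_i',\succsim_{-i})$ for every profile $\succsim_I$, every $i$ who has a twin at $\succsim_I$, and every $\succsim_i'$.
\end{definition}

\section{The claims mechanism}\label{sec:mech}

\subsection{Rationing at a single step}

A \textbf{state} consists of a nonempty set $S$ of open objects and a set of remaining agents with residual demands $r_j>0$ that sum to $q(S)$. Each remaining agent is a holder or a claimant. A \textbf{holder} $j$ has been promised $r_j$ from a nonempty set $T_j\subseteq S$. We require:
\begin{equation}\tag{S}\label{eq:slack}
\text{all promises can be kept while leaving a positive amount of every open object.}
\end{equation}
Each \textbf{claimant} $j$ submits a nonempty claim $T_j\subseteq S$. The claims are not part of the state.

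A \textbf{plan} distributes at most $q_o$ of each $o\in S$ and gives each $j$ only objects in $T_j$. It gives each holder exactly $r_j$ and each claimant at most $r_j$. A plan is \textbf{maximal} if it distributes the largest possible total. Let $B$ be the set of objects exhausted by every maximal plan, and let $K=\{j:T_j\subseteq B\}$.

\begin{lemma}\label{lem:close}
Some maximal plan leaves a positive amount of every object in $S\setminus B$. Every maximal plan gives each $j\notin K$ her whole residual demand from $T_j\setminus B$. Moreover, $B\neq\emptyset$.
\end{lemma}

So every maximal plan divides $B$ among $K$. Fix a discount $\kappa\ge0$ and base amounts $e_{j,o}\ge0$. We set $e=0$ until Section~\ref{sec:fee}. Among the plans for the agents in $K$ that exhaust $B$, we choose $x$ to minimize
\begin{equation}\label{eq:program}
\sum_{\text{claimants }j\in K}\ \sum_{o\in T_j}\Big(\tfrac12(1+\kappa|T_j|)\,x_{j,o}^2-e_{j,o}\,x_{j,o}\Big).
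\end{equation}
This determines the claimants' amounts uniquely. We then fix the holders' amounts by minimizing their sum of squares, and set $x_j=0$ for $j\notin K$. The result is the \textbf{rationing}. A claimant $j\in K$ is \textbf{short} if $x_j(B)<r_j$.

Let $g_{j,o}=(1+\kappa|T_j|)x_{j,o}-e_{j,o}$ for claimants and $g_{j,o}=0$ for holders. The program is convex with linear constraints. So a feasible $x$ solves it if and only if there are multipliers $(\mu_o)_{o\in B}$ and $(\alpha_j)_{j\in K}$ such that
\begin{equation}\label{eq:kkt}
\begin{cases}
g_{j,o}\ge\mu_o-\alpha_j & \text{for all }j\in K,\ o\in T_j,\text{ with equality if }x_{j,o}>0,\\
\alpha_j\ge0 & \text{for all claimants }j\in K,\text{ with equality if }j\text{ is short.}
\end{cases}
\end{equation}
We call a pair $(j,o)$ with $o\in T_j$ \textbf{tight} if $g_{j,o}=\mu_o-\alpha_j$.

An agent who lies may collect wanted objects at later steps, so we must allow for everything that can happen afterwards. A \textbf{completion} of $x$ is any distribution $z$ of the open objects, within their quotas, that agrees with $x$ on $B$ and gives each $j\notin K$ the amount $r_j$ from $T_j$. The next lemma is our main tool.

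\begin{lemma}\label{lem:compare}
Fix a state, $\kappa\ge0$ and $e$. Consider two profiles of claims that differ only in that claimant $i$ claims $T$ in the first and $T'$ in the second. Let $x$ and $x'$ be any solutions of \eqref{eq:program} for them, with any multipliers, and mark everything belonging to the second by a prime. Suppose that $i\in K$ and $\alpha_i=0$. Define
\[
R=\{o\in B:\ o\notin B'\text{ or }\mu_o'>\mu_o\},\qquad X=\{j\in K:(j,o)\text{ is tight for some }o\in R\}.
\]
Then every completion $z$ of $x'$ satisfies:
\begin{itemize}
\item[(1)] $z_i(R)\le x_i(R)$, and equality implies $x_j(R)=r_j$ for all $j\in X\setminus\{i\}$;
\item[(2)] if $o\in T\setminus R$ and $z_{i,o}>0$, then $o\in T'$ and $(1+\kappa|T'|)z_{i,o}\le(1+\kappa|T|)x_{i,o}$.
\end{itemize}
\end{lemma}

In words, $R$ is the set of objects that the lie makes easier to obtain, and the other agents take at least as much of it as before. When $\kappa=0$, the liar gains nothing on the remaining objects either. But she could still tie on $T$ and gain on her lower classes. A small discount and a twin exclude such ties.

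\begin{lemma}\label{lem:strict}
Fix a state and let $e=0$. For all sufficiently small $\kappa>0$, the following hold for every profile of claims, its rationing $x$, and every short claimant $i$.
\begin{itemize}
\item[(1)] $x_j(T_i)<x_i(T_i)$ for every claimant $j$ with $T_j\ne T_i$.
\item[(2)] Suppose that another claimant has the same claim and residual demand as $i$, or that all open quotas are integers and all residual demands equal one. If $i$ changes her claim to any $T'\neq T_i$, then every completion $z$ of the new rationing has $z_i(T_i)<x_i(T_i)$.
\end{itemize}
\end{lemma}

The \textbf{discount of a state} is the largest $\kappa\in\{1/2,1/4,\dots\}$ for which (1) and (2) hold for every profile of claims. It depends neither on the claims actually submitted nor on the names of agents and objects.

\subsection{Definition on the full preference domain}

\begin{center}\textbf{The Claims Mechanism $\psi^C$}\end{center}

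\noindent\textbf{Initialization}: All objects are open, and every agent $i$ is a claimant with $r_i=s_i$.

\medskip
\noindent\textbf{Step} $d\ge1$:
\begin{enumerate}
\item \textbf{Claiming}: Each claimant claims the set of all her best open objects.
\item \textbf{Rationing}: Find $B$, $K$ and the rationing $x$, using $e=0$ and the discount of the current state. Each $j\in K$ receives $x_j$ permanently.
\item \textbf{Closing}: The objects in $B$ close. Each short claimant $j$ remains a claimant, with residual demand $r_j-x_j(B)$. The other agents in $K$ leave. Each $j\notin K$ becomes or remains a holder, with set $T_j\setminus B$. Stop if no object is open.
\end{enumerate}

By Lemma~\ref{lem:close}, condition \eqref{eq:slack} is preserved and some object closes at each step. Residual demands always sum to the open supply. So the procedure ends with an allocation after at most $|O|$ steps.

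\begin{example}\label{ex}
Objects $a,b,c$ have quotas $1,1,4$, and six agents have the following preferences.
\begin{center}
\begin{tabular}{ccc}
$\succsim_1,\succsim_2$ & $\succsim_3,\succsim_4$ & $\succsim_5,\succsim_6$\\\hline
$\{a,b\}$ & $a$ & $b$\\
$c$ & $\{b,c\}$ & $\{a,c\}$
\end{tabular}
\end{center}
At step one, $B=\{a,b\}$. Agents 1 and 2 each receive $\frac{1+\kappa}{4+6\kappa}$ of both $a$ and $b$. Each other agent receives $\frac{1+2\kappa}{4+6\kappa}$ of her best object. At step two, everyone fills her demand with $c$.

If agent 3 claims $\{a,b\}$, her share of $a$ falls to $\frac{1+\kappa}{4+5\kappa}$. If agent 1 claims only $a$, then $b$ still closes, and her total of $a$ and $b$ falls from $\frac{1+\kappa}{2+3\kappa}>\frac13$ to $\frac{1+2\kappa}{4+7\kappa}<\frac13$.
\end{example}

\section{Properties of the claims mechanism}\label{sec:prop}

\begin{theorem}\label{thm:main}
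In the house allocation model, on the full preference domain, $\psi^C$ is anonymous, neutral, sd-efficient and twin-proof, and it satisfies LNE. In the classical model, moreover, no agent can raise the probability of her best indifference class by lying, whether or not she has a twin.
\end{theorem}

\begin{corollary}\label{cor}
No agent can strongly manipulate $\psi^C$ in the $k$-fold replica of any house allocation economy with $k\geq2$. If $n$ agents draw their preferences independently from a common distribution whose smallest positive probability is $\pi$, then, for any quotas, the probability that some agent can strongly manipulate $\psi^C$ is at most $n(1-\pi)^{n-1}$.
\end{corollary}

The mechanism is not an extension of PS, and like the Boston mechanism it need not dominate equal division. Twin-proofness also does not say that truth-telling is optimal for every utility function. The next result shows that the two most natural improvements of Theorem~\ref{thm:main} are impossible. Part (1) is a three-object version of the theorem of \citet{AK}. Part (2) extends the example of \citet{KS} to large markets.

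\begin{proposition}\label{prop:tight}
(1) With two agents and three objects of quota $2/3$, no anonymous, neutral and sd-efficient house allocation mechanism is weakly strategy-proof.

(2) Consider the classical model with $3k$ agents and objects $a,b,c$ of quota $k$. Suppose that $n_1$ agents have preferences $\{a,b\},c$, that $n_2$ have preferences $a,b,c$, and that the remaining $n_3$ have preferences $a,c,b$, where $0.9k\le n_1,n_2,n_3\le1.1k$. Then every agent of the first type can strongly manipulate every sd-efficient mechanism that satisfies NE.
\end{proposition}

Part (2) applies to the extensions of PS by \citet{KS} and \citet{YZ}. Suppose that the three types are drawn independently with equal probabilities. As $k$ grows, the probability that these mechanisms can be strongly manipulated tends to one, while for $\psi^C$ it vanishes exponentially.

\section{Fractional endowments under dichotomous preferences}\label{sec:fee}

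We now allow arbitrary endowments. Preferences are \textbf{dichotomous} if they have at most two indifference classes. There is no free disposal: each agent must receive $s_i$ in total, so a liar may obtain wanted objects as part of what is left over. Lemma~\ref{lem:compare} covers this possibility.

Define $\psi^D$ as follows. All objects are open, and every agent $i$ is a claimant who has $r_i=s_i$ and claims her best class $T_i$. Compute the rationing $x$ with $\kappa=0$ and $e=\w$. Among the allocations that are completions of $x$, choose the one with the least sum of squares. Such allocations exist: serve the agents outside $K$ as in Lemma~\ref{lem:close}, and give what remains to the short agents.

Under $\psi^D$, a short agent keeps her endowment of each object that she wants and receives an additional amount $\mu_o$ of it, which is the same for all its short claimants.

\begin{theorem}\label{thm:fee}
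For arbitrary fractional endowments and dichotomous preferences, $\psi^D$ is IR, sd-efficient and strategy-proof, and it satisfies BE.
\end{theorem}

No twins are needed here. Under equal endowments BE is NE, and NE, efficiency and strategy-proofness are the properties of the egalitarian solution of \citet{BM04}. Example~\ref{ex} shows that the two rules differ: there $\psi^D$ gives agents 1 and 2 probability $1/2$ of a good object, and the egalitarian solution gives them $1/3$.

\section{Conclusion}\label{sec:conc}

With indifferences, a large market does not protect an efficient and envy-free mechanism from strong manipulation. Once no envy is weakened to its lexicographic form, a single twin protects the claims mechanism. The remaining obstacle is an agent who is the only short claimant of a fractional remainder and can safely postpone collecting it. With arbitrary quotas this obstacle cannot be removed. Whether it can be removed in the classical model is open.

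\clearpage
\appendix
\section*{Appendix: Proofs}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:close}}]
Plans exist by \eqref{eq:slack}, and the maximal plans form a convex set. Each $o\notin B$ is left unexhausted by some maximal plan. Averaging gives a maximal plan $y^0$ that exhausts no object outside $B$.

Let $y$ be any maximal plan, let $j\notin K$, and choose $o'\in T_j\setminus B$. The maximal plan $\bar y=(y+y^0)/2$ does not exhaust $o'$. If $y_j(S)<r_j$, the same holds for $\bar y$, and we can give $j$ more of $o'$. This contradicts maximality. If $y_{j,o}>0$ for some $o\in B$, the same holds for $\bar y$, and we can replace a little of her $o$ by $o'$. The result is a maximal plan that does not exhaust $o$, contradicting $o\in B$.

Finally, if $B=\emptyset$, then $K=\emptyset$. Every maximal plan then meets all residual demands and so exhausts $S$, a contradiction.
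\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:compare}}]
(1) Take $j\in X\setminus\{i\}$. We show that
\begin{equation}\label{eq:others}
z_j(R)\ge r_j\quad\text{or}\quad z_j(R)>x_j(R).
\end{equation}
Note that $T_j\subseteq B$. If $j\notin K'$, she receives $r_j$ from $T_j\setminus B'\subseteq R$, and \eqref{eq:others} holds. So let $j\in K'$. Then $T_j\subseteq B\cap B'$ and $z_j(R)\ge x'_j(R)$. Also, $\mu'>\mu$ on $T_j\cap R$ and $\mu'\le\mu$ on $T_j\setminus R$. There are three cases.
\begin{itemize}
\item \emph{$j$ is a holder.} Take a tight pair $(j,o)$ with $o\in R$. For every $o'\in T_j\setminus R$,
\[\mu'_{o'}\le\mu_{o'}\le\alpha_j=\mu_o<\mu'_o\le\alpha'_j.\]
So $x'_{j,o'}=0$, and $x'_j(R)=r_j$.

\item \emph{$j$ is a claimant and $\alpha'_j\le\alpha_j$.} For every tight pair $(j,o)$ with $o\in R$,
\[g'_{j,o}\ge\mu_o'-\alpha_j'>\mu_o-\alpha_j=g_{j,o},\]
so $x'_{j,o}>x_{j,o}$. At least one such pair exists, and $x$ vanishes on pairs that are not tight. Hence $x'_j(R)>x_j(R)$.

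\item \emph{$j$ is a claimant and $\alpha'_j>\alpha_j$.} Then $\alpha'_j>0$, so $x'_j(T_j)=r_j$. If $o\in T_j\setminus R$ and $x'_{j,o}>0$, then
\[g'_{j,o}=\mu'_o-\alpha'_j<\mu_o-\alpha_j\le g_{j,o},\]
so $x'_{j,o}<x_{j,o}$. Hence either $x'_j(R)=r_j$, or $x'_j(T_j\setminus R)<x_j(T_j\setminus R)\le r_j-x_j(R)$. In the latter case $x'_j(R)>x_j(R)$.
\end{itemize}
This proves \eqref{eq:others}. Thus $z_j(R)\ge x_j(R)$ for all $j\in X\setminus\{i\}$, strictly unless $x_j(R)=r_j$. The plan $x$ exhausts $R$ and gives it only to members of $X$. Therefore
\[
z_i(R)\le q(R)-\sum_{j\in X\setminus\{i\}}z_j(R)\le q(R)-\sum_{j\in X\setminus\{i\}}x_j(R)=x_i(R),
\]
and the condition for equality follows.

(2) If $o\in T\setminus R$, then $o\in B'$, $\mu'_o\le\mu_o$ and $z_{i,o}=x'_{i,o}$. If this amount is positive, then $i\in K'$ and $o\in T'$. Since $\alpha'_i\ge0=\alpha_i$, we get $g'_{i,o}=\mu'_o-\alpha'_i\le\mu_o\le g_{i,o}$. Cancelling $e_{i,o}$ gives the inequality.
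\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:strict}}]
Write $T=T_i$. We begin with three observations.

\emph{Positivity.} For any $\kappa\ge0$ and any solution of \eqref{eq:program} with multipliers, $\mu_o>0$ on $B$. To see this, let $N=\{o\in B:\mu_o\le0\}$. A claimant with $x_{j,o}>0$ has $\mu_o=g_{j,o}+\alpha_j>0$, so only holders receive objects in $N$. A holder who does so has $\alpha_j\le0$, and hence $T_j\subseteq N$. So $N$ is exhausted by holders whose sets lie in $N$, and \eqref{eq:slack} forces $N=\emptyset$. Consequently,
\begin{equation}\label{eq:pos}
\alpha_i=0\quad\Longrightarrow\quad x_{i,o}>0\ \text{ for all }o\in T.
\end{equation}

\emph{Limits.} Fix a profile of claims. The sets $B$ and $K$ do not depend on $\kappa$. Let $\kappa_t\to0$, and let $x^t$ be the rationings. Along a subsequence, $x^t$ converges to some $x$, and both the support of $x^t$ and the set of short claimants are constant. Consider the linear system \eqref{eq:kkt} in $(\mu,\alpha)$, with equalities imposed on this support and on these claimants. The vectors $g$ for which it is solvable form the projection of a polyhedron, which is closed. So the system is solvable for the limit vector $g$. Therefore $x$ solves \eqref{eq:program} for $\kappa=0$, with multipliers such that
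\begin{equation}\label{eq:limit}
\text{the support of $x^t$ consists of tight pairs, and $\alpha_j=0$ if $j$ is short in $x^t$.}
\end{equation}

\emph{Ties.} Under the hypothesis of (2), suppose that $x$ is a rationing or a limit of rationings, and consider the setting of Lemma~\ref{lem:compare}. We claim that
\begin{equation}\label{eq:tie}
T\cap R\neq\emptyset\ \text{ and }\ z_i(R)=x_i(R)\quad\Longrightarrow\quad i\in X\ \text{ and }\ x_j(R)=r_j\text{ for all }j\in X.
\end{equation}
By \eqref{eq:pos}, $x_i(R)>0$ and $i\in X$. Lemma~\ref{lem:compare} gives $x_j(R)=r_j$ for $j\in X\setminus\{i\}$. It remains to treat $i$. Suppose that a claimant $j\neq i$ has the same claim and residual demand as $i$. Rationings are unique, so $x_j=x_i$. Then $j\in X$, and $x_i(R)=x_j(R)=r_j=r_i$. In the integer case, $x_i(R)=q(R)-|X\setminus\{i\}|$ is a positive integer, so it equals $r_i=1$. This proves \eqref{eq:tie}.

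There are finitely many choices of the claims, $i$, $j$ and $T'$. So it suffices to show, for each choice, that the assertion cannot fail along a sequence $\kappa_t\to0$.

(1) If $j\notin K$, the assertion follows from \eqref{eq:pos}. Let $j\in K$. Whenever $\alpha_i=0$, \eqref{eq:kkt} and positivity give
\[
(1+\kappa|T_j|)x_{j,o}\le\mu_o\le(1+\kappa|T|)x_{i,o}\qquad\text{for all }o\in T.
\]
If $T\subsetneq T_j$, this proves the assertion for every $\kappa>0$. Otherwise some $o^*\in T$ lies outside $T_j$. If the assertion fails along a sequence, the limit satisfies $x_j(T)\ge x_i(T)$, and $\alpha_i=0$ by \eqref{eq:limit}. But the display with $\kappa=0$ gives $x_{j,o}\le x_{i,o}$ on $T$, while $x_{j,o^*}=0<x_{i,o^*}$. This is a contradiction.

(2) First let $T\subsetneq T'$ and $\kappa>0$. By Lemma~\ref{lem:compare} and \eqref{eq:pos}, $z_{i,o}<x_{i,o}$ for all $o\in T\setminus R$, and
\begin{equation}\label{eq:onR}
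z_i(T\cap R)\le z_i(R)\le x_i(R)=x_i(T\cap R).
\end{equation}
So $z_i(T)\ge x_i(T)$ would require $T\subseteq R$ and $z_i(R)=x_i(R)$. Then \eqref{eq:tie} gives $x_i(R)=r_i$, although $i$ is short.

Now let some $o^*\in T$ lie outside $T'$. Suppose that, for $\kappa_t\to0$, agent $i$ is short in $x^t$ and a completion $z^t$ of the new rationing $x'^{\,t}$ has $z_i^t(T)\ge x_i^t(T)$. Pass to limits $x$, $x'$ and $z$, with multipliers for $x$ and $x'$ as in the second observation. Then $z$ is a completion of $x'$, $\alpha_i=0$, and $z_i(T)\ge x_i(T)$.

Lemma~\ref{lem:compare} with $\kappa=0$ gives \eqref{eq:onR}, and it gives $z_{i,o}\le x_{i,o}$ on $T\setminus R$. All these inequalities must be equalities. If $o^*\notin R$, then $z_{i,o^*}=0<x_{i,o^*}$, which is impossible. So $o^*\in R$, and \eqref{eq:tie} gives $i\in X$ and
\[q(R)=\sum_{j\in X}r_j.\]
By \eqref{eq:limit}, $x^t$ gives objects in $R$ only to members of $X$. Since $x^t$ exhausts $R$, every member of $X$ receives her whole residual demand in $x^t$. This contradicts the assumption that $i$ is short in $x^t$.
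\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:main}}]
Every choice in the procedure is unique and independent of names. So $\psi^C$ is anonymous and neutral. Let $p=\psi^C(\succsim_I)$.

(Sd-efficiency) Let $c(o)$ be the step at which $o$ closes, and suppose that $p_{i,o}>0$. At the last step $d\le c(o)$ at which $i$ was a claimant, $o$ was among her best open objects. Every object that she prefers to $o$ had therefore closed before $d$. Every object that she finds as good as $o$ had closed before $d$ or was in her claim. All objects in that claim are closed by the end of step $c(o)$, because $i\in K$ at that step. Hence
\[
o'\succ_i o\ \Longrightarrow\ c(o')<c(o),\qquad o'\sim_i o\ \Longrightarrow\ c(o')\le c(o).
\]
Suppose that an allocation $p'$ has $p'_i\succsim^{sd}_ip_i$ for all $i$, strictly for some $i$. Each $p'_i$ arises from $p_i$ by moving mass to weakly preferred objects, and for some agent a positive mass moves to strictly preferred objects. So $\sum_{i,o}c(o)p'_{i,o}<\sum_{i,o}c(o)p_{i,o}$. But both sides equal $\sum_oc(o)q_o$.

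(Twin-proofness) Let $i$ have a twin, and let $p'$ be the outcome when $i$ lies. If the lie never changes her claim, then $p'=p$. Otherwise let $d$ be the first step at which it does. The state at the beginning of step $d$, and hence the discount, is the same in both runs. So are the claims of the other agents. The twin has made the same claims as $i$ so far. She is therefore a claimant with the same residual demand as $i$, and she makes $i$'s truthful claim $T$.

Every object outside $T$ that $i$ finds at least as good as those in $T$ closed before step $d$. She has the same amount of it in $p$ and $p'$. There are two cases.
\begin{itemize}
\item If $i$ is not short at step $d$ of the truthful run, then she receives her whole residual demand from $T$, either immediately or as a holder. So $p_i\succsim_i^{lex}p'_i$.
\item If $i$ is short, then $T$ closes and $p_i(T)=x_i(T)$. The restriction of $p'$ to the objects open at step $d$ is a completion of the rationing at step $d$ of the other run, since all promises are kept. Lemma~\ref{lem:strict}(2) gives $p'_i(T)<p_i(T)$. So again $p_i\succsim_i^{lex}p'_i$.
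\end{itemize}

(LNE) If $i$ and $j$ always make the same claims, then $p_i=p_j$. Otherwise consider the first step at which their claims differ. They have the same residual demand and the same amounts of all closed objects. If $i$ is not short, she receives her whole residual demand from her best open objects $T_i$. If she is short, then $T_i$ closes, and Lemma~\ref{lem:strict}(1) gives $p_j(T_i)<p_i(T_i)$. In either case $p_i\succsim_i^{lex}p_j$.

(Best class) In the classical model, let $T$ be the best class of $i$, which is her claim at step one. If she is not short at step one, then $p_i(T)=1$. If she is short, then $T$ closes, and a lie that leaves her first claim unchanged does not change her amount of $T$. Any other lie lowers it, by the integer case of Lemma~\ref{lem:strict}(2).
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor}}]
In a replica, every agent has a twin. Under independent draws, a given agent has no twin with probability at most $(1-\pi)^{n-1}$. A union bound completes the proof.
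\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:tight}}]
(1) Write $abc$ for the strict order $a,b,c$, and list amounts in the order $a,b,c$. The profile $(abc,bac)$ is unchanged when we exchange the agents and also exchange $a$ with $b$. So $c$ is split equally, and efficiency gives agent 2 the assignment $(0,\frac23,\frac13)$. Similarly, $b$ is split equally at $(bac,bca)$, and agent 1 receives $(\frac23,\frac13,0)$.

At $(abc,bca)$, agent 1 must hold some $b$ or $c$, so efficiency gives her all of $a$. She can obtain $(\frac23,\frac13,0)$ by reporting $bac$, so weak strategy-proofness forces this assignment. Agent 2 then receives $(0,\frac13,\frac23)$. By reporting $bac$ she obtains $(0,\frac23,\frac13)$, which is a strong manipulation.

(2) Consider any counts with $n_2\ge1$ and
\begin{equation}\label{eq:counts}
n_1+n_2\ge1.8k,\qquad n_2+n_3\ge1.8k,\qquad n_3\ge0.9k,\qquad n_1\le1.1k.
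\end{equation}
By NE, all agents of types 2 and 3 receive the same amount $A$ of $a$, and agents of type 1 receive at most $A$. So $1/3\le A\le5/9$. Also by NE, all agents of types 1 and 2 receive the same total $F$ of $a$ and $b$.

If $F=1$, then $2k\ge n_1+n_2+n_3A\ge2.1k$, which is false. So agents of type 2 hold some $c$, and efficiency gives type 3 no $b$. If $F=A$, then only type 1 holds $b$, so $k\le n_1A\le1.1k\cdot\frac59$, which is also false. So agents of type 2 hold some $b$, and efficiency gives type 1 no $a$. Hence $A=k/(n_2+n_3)$ and
\[
F=\frac{k}{n_1+n_2}\Big(1+\frac{n_2}{n_2+n_3}\Big).
\]
When an agent of type 1 reports type 2, \eqref{eq:counts} continues to hold, $n_1+n_2$ is unchanged, and $n_2$ rises by one. So $F$ strictly increases, and her lie is a strong manipulation.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:fee}}]
Let $p$ be the outcome. An agent $i$ who is not short has $p_i(T_i)=s_i$. A short agent has $T_i\subseteq B$ and $p_i(T_i)=x_i(T_i)$.

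We first show that $\mu_o\ge0$ for all $o\in B$. Each positive $x_{j,o}$ equals $\w_{j,o}+\mu_o-\alpha_j$. If $\mu_o<0$, these amounts would sum to less than $\sum_j\w_{j,o}=q_o$, although $o$ is exhausted. By \eqref{eq:kkt}, it follows that for every short agent $i$ and every agent $j$,
\begin{equation}\label{eq:fee}
p_{i,o}\ge\w_{i,o}+\mu_o\quad\text{and}\quad p_{j,o}\le\w_{j,o}+\mu_o\qquad\text{for all }o\in T_i.
\end{equation}

(IR) This is immediate for agents who are not short. For short agents it follows from \eqref{eq:fee}.

(Sd-efficiency) We have $\sum_ip_i(T_i)=q(B)+\sum_{j\notin K}s_j$. By Lemma~\ref{lem:close}, this is the total of a maximal plan. A dominating allocation, restricted to the sets $T_i$, would be a plan with a larger total.

(BE) The upper contour sets of $i$ are $T_i$ and $O$. On $O$, the difference between $j$'s amount and $i$'s is $s_j-s_i$. On $T_i$, it is at most $s_j-s_i$ if $i$ is not short, and at most $\w_j(T_i)-\w_i(T_i)$ by \eqref{eq:fee} if she is short. Each of these is at most $\sum_o\max\{\w_{j,o}-\w_{i,o},0\}$.

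(Strategy-proofness) An agent who is not short receives only best objects. Let $i$ be short, so that $\alpha_i=0$. The outcome $z$ after any lie is a completion of the new rationing. Lemma~\ref{lem:compare} with $\kappa=0$ gives $z_i(T_i\cap R)\le x_i(T_i\cap R)$, and $z_{i,o}\le x_{i,o}$ for all $o\in T_i\setminus R$. Hence $z_i(T_i)\le p_i(T_i)$.
\end{proof}

\end{document}
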